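\documentclass[twoside,notitlepage,11pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\omn}{{\omega_1}}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Kubi\'s's theorem on linearly ordered compacta and projectional resolutions of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubi\'s found a linearly ordered continuum $K_\omn$ of weight $\aleph_1$, a two-to-one image of a Valdivia compact, such that separable subspaces of $C(K_\omn)$ can always be enlarged to $1$-complemented separable ones, although no skeleton in $C(K_\omn)$ consists of complemented subspaces. We give a short proof of this theorem from textbook topology. It needs no metrizable quotients, no approximation by monotone functions and no results on Corson compacta.
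\end{abstract}

\section{Introduction}

In a Plichko space of density $\aleph_1$, complemented separable subspaces can be arranged in a continuous chain that exhausts the space. Kalenda \cite[Question 4.5.10]{Kalenda} asked whether the class of Plichko spaces is stable under closed subspaces. Montesinos asked whether a space in which every separable subspace lies in a complemented separable one can be renormed to have a projectional resolution of the identity. Kubi\'s \cite[Theorem 5.1]{K} answered both questions negatively with the single space $C(K_\omn)$. We reprove his theorem in full, for the same space (Theorem~\ref{main}).

In \cite{K} the two halves of the theorem are prepared separately. To construct projections, one approximates by monotone functions, proves that their sets of essential points are separable, and shows that separable subsets of $K_\omn$ are metrizable. The last step rests on a theorem of Kalenda about images of Valdivia compacta and on Nakhmanson's metrization theorem. To exclude a continuous chain, one builds a skeleton from metrizable ordered quotients, intersects it with the given one, and refutes a projection by an inductive choice of points in one of two cases. The closest later work, by Kalenda and Kubi\'s \cite[Lemmas 1.2, 2.3 and 2.7]{KK2}, refines these arguments and obtains more general and quantitative results.

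Here both halves start from one compactness observation (Lemma~\ref{carry}): a separable space of functions is constant on the intervals missing some countable set, and \emph{this set can be chosen inside any prescribed dense set}. Choosing it among the images of countably supported points makes its closure metrizable for an obvious reason, and gives the projections. Choosing it among the suprema of $\omn$-sequences gives the uncomplemented subspaces, by a single extremal choice (Lemma~\ref{negative}). Ideas taken from earlier work are identified in Section~\ref{lemmas}.

\section{Preliminaries}

Banach spaces are real, compact spaces are Hausdorff, and projections are bounded and linear. A subspace is \emph{complemented} if it is the range of a projection, and \emph{$1$-complemented} if the projection can be taken of norm at most one.

Let $X$ be a Banach space of density $\aleph_1$. Following \cite{K}, we call a chain of closed separable subspaces a \emph{skeleton} if it covers $X$ and contains $\cl\bigcup_n E_n$ for each increasing sequence $(E_n)$ of its members. Every countable set, and hence every separable subspace, then lies in a member of the skeleton.

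A \emph{projectional resolution of the identity} in $X$ is a family $(P_\alpha)_{\alpha<\omn}$ of commuting norm one projections whose ranges are separable, increase with $\alpha$, cover $X$, and satisfy $P_\delta X=\cl\bigcup_{\alpha<\delta}P_\alpha X$ at limit ordinals $\delta$. The space $X$ is \emph{Plichko} if it has such a resolution under an equivalent norm. In that case the ranges form a skeleton of complemented subspaces.

A compact space is \emph{Valdivia} if it can be placed in a cube $[0,1]^\kappa$ so that its countably supported points are dense in it. We use the standard facts that continuous maps between compact spaces do not raise weight, and that the density of $C(K)$ equals the weight of an infinite compact space $K$.

\section{Linearly ordered compacta}

In this section and the next, $K$ is a connected linearly ordered compact space with end-points $0_K<1_K$. Thus $(a,b)\ne\emptyset$ whenever $a<b$. For each such pair we fix, by Urysohn's lemma, a continuous function $r_{a,b}\colon K\to[0,1]$ equal to $0$ on $[0_K,a]$ and to $1$ on $[b,1_K]$. We write $S(K)$ for the set of points of $(0_K,1_K)$ which are not suprema of countable sets of strictly smaller points.

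Let us say that a set $A\subs K$ \emph{carries} a function $f\in C(K)$ if
\[
f(x)=f(y)\quad\text{whenever $x\loe y$ and $(x,y)\cap A=\emptyset$.}
\]
The functions carried by $A$ form a closed linear subspace, which grows with $A$. We say that $A$ carries $E\subs C(K)$ if it carries every member of $E$.

\begin{lemma}\label{carry}
If $D$ is dense in $K$, then every separable subspace $E$ of $C(K)$ is carried by a countable subset of $D$.
\end{lemma}

\begin{proof}
For $f\in C(K)$ and $n\goe1$, the compact set
\[
\{\langle x,y\rangle\in K^2\colon x\loe y,\ |f(x)-f(y)|\goe 1/n\}
\]
is covered by the open sets $[0_K,d)\times(d,1_K]$ with $d\in D$, hence by finitely many of them. Collect the corresponding points $d$, for all $n$ and all $f$ in a countable dense subset of $E$.
\end{proof}

\section{Main lemmas}\label{lemmas}

The first lemma takes the place of \cite[Lemma 4.1]{K}, and from there we keep the idea of testing a projection on unit steps. The underlying obstruction is classical: modulo continuous functions, unit steps behave like the basis of $c_0$, as in Corson's example \cite{Corson}. For related obstructions to projections see Ditor \cite{Ditor} and \cite[Section 3]{CABCG}. We work in $K$ itself and do not need a description of the subspace in question.

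\begin{lemma}\label{negative}
Let $E$ be a closed subspace of $C(K)$ carried by a countable set $A\subs S(K)$. If $r_{a,b}\in E$ for all $a<b$ in $A\cup\{0_K,1_K\}$, then $E$ is not complemented in $C(K)$.
\end{lemma}

\begin{proof}
Between any two points $a<b$ of $A\cup\{0_K,1_K\}$ there is a point of $A$, because $A$ carries $r_{a,b}$. So $A\ne\emptyset$, and for $p\in A$ both
\[
p^-=\sup\bigl(A\cap[0_K,p)\bigr)\quad\text{and}\quad p^+=\inf\bigl(A\cap(p,1_K]\bigr)
\]
belong to the set $A'$ of accumulation points of $A$ in $K$. Since $A$ is countable and $p\in S(K)$, we have $p^-<p\loe p^+$.

Suppose $R$ is a projection with kernel $E$, and put $g_p=Rr_{p^-,p}$ for $p\in A$. The function $r_{p^-,p}-g_p$ lies in $E$, so it takes the same value at $p^-$, $p$ and $p^+$. Hence $g_p(p^+)-g_p(p^-)=1$, and therefore
\begin{equation}\label{jump}
|g_p(p^-)|+|g_p(p^+)|\goe1.
\end{equation}

For a finite set $B=\{p_1<\dots<p_n\}\subs A$ let $h_B=\sum_{p\in B}|g_p|$. With $p_0=0_K$, the function $f_i=r_{p_i^-,p_i}-r_{p_{i-1},p_i}$ has norm at most one and vanishes outside $(p_{i-1},p_i)$. These intervals are disjoint and $Rf_i=g_{p_i}$, so
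\[
\Bigl\|\sum_{i=1}^n\pm g_{p_i}\Bigr\|=\Bigl\|R\Bigl(\sum_{i=1}^n\pm f_i\Bigr)\Bigr\|\loe\|R\|
\]
for all choices of signs. Thus $h_B\loe\|R\|$ everywhere, and
\[
M=\sup\{h_B(t)\colon B\subs A\text{ finite},\ t\in A'\}<\infty.
\]

Choose $B$ and $t\in A'$ with $h_B(t)>M-\frac12$. Then $h_B>M-\frac12$ on some convex neighborhood $U$ of $t$. As $U\cap A$ is infinite, there are points $a<p<b$ in $(U\cap A)\setminus B$. Now $p^-,p^+\in A'\cap[a,b]\subs U$, and (\ref{jump}) gives
\[
2M\goe h_{B\cup\{p\}}(p^-)+h_{B\cup\{p\}}(p^+)>2\bigl(M-\tfrac12\bigr)+1=2M,
\]
which is absurd.
\end{proof}

The second lemma is the usual interpolation across gaps, as in \cite[Lemma 4.2]{K}. It is not new, and we include its proof.

\begin{lemma}\label{positive}
Let $F\subs K$ be closed, with $0_K,1_K\in F$. Then the functions carried by $F$ lie in a $1$-complemented subspace of $C(K)$ isometric to $C(F)$.
\end{lemma}

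\begin{proof}
The set $K\setminus F$ is a disjoint union of \emph{gaps} $(a,b)$ with $a,b\in F$. Extend $f\in C(F)$ to a function $Tf$ on $K$ by putting $Tf=(1-r_{a,b})f(a)+r_{a,b}f(b)$ on $[a,b]$ for each gap $(a,b)$. Then $Tf$ is right continuous at the points of each such $[a,b)$. Any other point $x<1_K$ belongs to $F$ and is the infimum of the points $y\in F$ above it. For these $y$, the values of $Tf$ on $[x,y]$ lie in the convex hull of the values of $f$ on $F\cap[x,y]$, so $Tf$ is right continuous at $x$ too. Left continuity is symmetric.

Hence $T\colon C(F)\to C(K)$ is a linear isometry, and $Pf=T(f|_F)$ is a norm one projection onto its range. A function carried by $F$ is constant on $[a,b]$ for every gap $(a,b)$, so it is fixed by $P$.
\end{proof}

\section{The space $K_\omn$}

The space $K_\omn$ is defined from the linearly ordered compact space $V=V_\omn$ of \cite{KR}. Of the properties of $V_\omn$ listed in \cite[Section 5]{K}, we need only two:
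\begin{enumerate}
\item[(V1)] $V$ is a Valdivia compact of weight $\aleph_1$.
\item[(V2)] Each nonempty open subset of $V$ contains a strictly increasing $\omn$-sequence.
\end{enumerate}
Section~\ref{final} verifies directly that such a space exists. Identify two points of $V$ when the closed interval between them is scattered, and let $q\colon V\to K$ be the quotient map. For $V=V_\omn$ the quotient is, by definition, $K_\omn$.

\begin{theorem}[Kubi\'s]\label{main}
Let $V$ be a linearly ordered compact space satisfying {\rm(V1)} and {\rm(V2)}. The following hold for its quotient $K$, and in particular for $K=K_\omn$.
\begin{enumerate}
\item[(a)] $K$ is linearly ordered, compact and connected, and its weight is $\aleph_1$.
\item[(b)] The map $q$ from the linearly ordered Valdivia compact $V$ onto $K$ is increasing, and its fibers have at most two points.
\item[(c)] Each separable subspace of $C(K)$ lies in a $1$-complemented separable one.
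\item[(d)] Each skeleton in $C(K)$ has an uncomplemented member. Hence $C(K)$ is not Plichko.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (b). By (V2), $V$ has no isolated points. So two distinct points are identified exactly when they are adjacent, and no point has two neighbors. Thus the fibers of $q$ are intervals with at most two points, and $K$ inherits a linear order making $q$ increasing. Preimages of open rays are open rays, so by compactness the quotient topology is the order topology.

If $q(x)<q(y)$, then $(x,y)\ne\emptyset$, and by (V2) its image contains an uncountable well ordered set. Therefore
\begin{equation}\label{long}
\text{for all $a<b$ in $K$, there is a strictly increasing $\omn$-sequence in $(a,b)$.}
\end{equation}
In particular the compact space $K$ is densely ordered, hence connected. It has uncountably many disjoint nonempty open intervals and is a continuous image of $V$, so its weight is $\aleph_1$.

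(c). Place $V$ in a cube so that the set $D$ of its countably supported points is dense in $V$. Given a separable subspace $E$, apply Lemma~\ref{carry} to $q[D]$ to get a countable $A\subs D$ such that $q[A]$ carries $E$. The points of $A$ vanish outside a single countable set of coordinates, so $\cl A$ is compact and metrizable. Hence so is $F=q[\cl A]\cup\{0_K,1_K\}$. Thus $C(F)$ is separable, and Lemma~\ref{positive} gives the required subspace.

(d). The set $S(K)$ is dense: if $a<c<b$, then the supremum of a sequence in $(a,c)$ given by (\ref{long}) belongs to $S(K)\cap(a,b)$. Fix a skeleton. Using Lemma~\ref{carry} with $D=S(K)$, choose alternately members $E_0\subs E_1\subs\cdots$ of the skeleton and countable sets $A_0\subs A_1\subs\cdots\subs S(K)$, so that $A_n$ carries $E_n$ and
\[
r_{a,b}\in E_{n+1}\quad\text{for all $a<b$ in $A_n\cup\{0_K,1_K\}$.}
\]
Then $E=\cl\bigcup_nE_n$ belongs to the skeleton. By Lemma~\ref{negative} with $A=\bigcup_nA_n$, it is not complemented.
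\end{proof}

\section{Final remarks}\label{final}

Like \cite{K}, the proof above takes $V_\omn$ as given. To make the counterexample independent of \cite{KR} as well, we check (V1) and (V2) for an explicit space. The space is taken from \cite[proof of Example 3.5]{KK1}, where its Valdivia property is obtained through inverse sequences of retractions.

Order the set $Y$ of finitely supported functions $\omn\to\mathbb R$ lexicographically. Let $X\subs Y$ consist of the rational valued ones, and let $e_\alpha$ be the unit vectors. Let $V\subs\{0,1\}^X$ be the set of characteristic functions of initial segments of $X$. With the pointwise order, it is a linearly ordered compact space of weight at most $|X|=\aleph_1$. For $y\in Y$, let $v_y\in V$ correspond to $\{x\in X\colon x<y\}$.

Each nonempty open subset of $V$ contains $\{v_y\colon a<y<b\}$ for some $a<b$ in $X$. If $\alpha$ is above the supports of $a$ and $b$, then $a<b-se_\alpha<b$ for all $s>0$. Taking $s=1$ and letting $\alpha$ increase gives (V2), so the weight is exactly $\aleph_1$. Taking $s=\sqrt2$ shows that the points $v_y$ with $y\in Y\setminus X$ are dense in $V$.

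For $x\in X\setminus\{0\}$, let $x^*$ be $x$ with its last nonzero coordinate replaced by zero. Define $j\colon V\to\{0,1\}^X$ by
\[
j(v)(0)=v(0),\qquad j(v)(x)=|v(x)-v(x^*)|\quad(x\ne0).
\]
This map is continuous. It is one-to-one, since $v(x)$ is recovered from $j(v)$ by induction on $|\supp x|$. Suppose $y\in Y\setminus X$, $x\ne0$ and $j(v_y)(x)=1$. Then $y$ lies strictly between $x$ and $x^*$, so it agrees with both below $\max\supp x$. As $y\ne x^*$, we get $\max\supp x\loe\max\supp y$. For fixed $y$, only countably many $x\in X$ satisfy this inequality. So $j(v_y)$ is countably supported, and (V1) follows.

\end{document}
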